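\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bN{\mathbb N} \def\bQ{\mathbb Q} \def\bR{\mathbb R}
\def\bT{\mathbb T} \def\bZ{\mathbb Z}
\def\cH{\mathcal H} \def\cN{\mathcal N}

\begin{document}
\title[Structured subsets and small doubling]{Structured subsets that account for small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P70, 11B30, 11H06}
\keywords{Small doubling, Bohr sets, Kneser's inequality, geometry of numbers}

\begin{abstract}
Green has asked for a large structured subset, in any set of integers of doubling $K$, whose doubling is obviously at most $K+\eps$. Eberhard, Green and Manners treated $K<4$, and Jing and Mudgal reached $K = 4+o(1)$; in both cases the structure is a single generalised arithmetic progression. We give an answer for every $K$, using boundedly many translates of one progression. We also show that a single progression suffices if and only if $K \le 4$. At $K=4+\delta$ it incurs a loss of exact order $\delta^2$, and for large $K$ it loses at least a power of $K$. The main new tool is a sharp refinement of Kneser's inequality for functions with bounded one-dimensional marginals.
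\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results}

Freiman's theorem \cite{Fre} says that a finite set $A \subset \bZ$ with $|A-A| \le K|A|$ lies in a generalised arithmetic progression of rank $O_K(1)$ and size $O_K(|A|)$. This explains why the doubling of $A$ is bounded, but not why it is as small as $K$. Problem 30 on Green's list \cite{Gre} asks for an explanation without loss: find a large structured subset $A' \subseteq A$ which `obviously' satisfies
\[
|A'-A'| \le (K+\eps)|A'|.
\]
For $K<4$, Eberhard, Green and Manners \cite[Theorem 6.4]{EGM} found a long arithmetic progression on which $A$ has density at least $\frac12 + c(4-K)$. Jing and Mudgal \cite{JM} recently proved that if $K = 4+\delta$ then $A$ has density at least $\frac12 - o(1)$ on a long arithmetic progression, or density $1-o(1)$ on a large proper progression of rank two, where $o(1) \to 0$ as $\delta \to 0$. For larger $K$ the problem has remained open, and they remark that a solution does not seem to follow even from the polynomial Freiman--Ruzsa conjecture. Our first theorem covers all $K$.

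Sums and differences can be treated together, so we fix one choice of the sign $\pm$ for the whole paper. A \emph{progression} of \emph{rank} $r \ge 0$ is a set
\begin{equation} \label{gap}
P = \{ a_0 + l_1 a_1 + \cdots + l_r a_r : 0 \le l_i < L_i \},
\end{equation}
and it is \emph{proper} if $|P| = L_1 \cdots L_r$.

\begin{thm} \label{main}
For $K \ge 2$ and $\eps > 0$ there exists $M$ with the following property. If $A \subset \bZ$ is finite and non-empty, and $|A \pm A| \le K|A|$, then there are a proper progression $P$ of rank at most $M$, and sets $X, Y \subset \bZ$ of size at most $M$, such that $S = X+P$ satisfies
\[
|A \cap S| \ge (1-\eps)|A|, \qquad S \pm S \subseteq Y+P, \qquad |Y| \cdot |P| \le |A \pm A| + \eps |A|.
\]
\end{thm}

Green's problem is informal, so let us say in what sense this answers it. The subset is $A' = A \cap S$, and it comprises almost all of $A$. The bound
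\[
|A' \pm A'| \le |Y| \cdot |P| \le \frac{K+\eps}{1-\eps} |A'|
\]
is read off from boundedly many integers, and uses nothing about $A'$ except its size and the inclusion $A' \subseteq S$.

The results of \cite{EGM, JM} suggest a simpler answer, in which $S$ is itself a progression. If $P$ has rank $r$ then $P \pm P$ is covered by $2^r$ translates of $P$, so the doubling of $A \cap P$ is obviously at most
\[
\frac{2^r |P|}{|A \cap P|}.
\]
Call this the \emph{cost} of $P$. Let $\kappa(K)$ be the infimum of those $L$ for which every finite, non-empty $A \subset \bZ$ with $|A \pm A| \le K|A|$ admits a proper progression $P$ of cost at most $L$ with $|A \cap P| \gg_{K,L} |A|$. A single progression answers Green's problem precisely when $\kappa(K) \le K$. This turns out to fail as soon as $K$ exceeds $4$.

\begin{thm} \label{threshold}
We have $\kappa(K) = K$ for $2 \le K \le 4$, and $\kappa(K) > K$ for all $K > 4$. Moreover
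\begin{equation} \label{quadratic}
\kappa(4+\delta) - (4+\delta) \asymp \delta^2
\end{equation}
for all sufficiently small $\delta > 0$, and $\kappa(K) \gg K^{1.006}$ for all $K \ge 2$.
\end{thm}

\noindent The case $K<4$ is essentially due to Eberhard, Green and Manners. The theorem of Jing and Mudgal amounts to the estimate $\kappa(4+\delta) \le 4+o(1)$, which includes the case $K=4$. The remaining assertions are new. In particular, by \eqref{quadratic}, the two densities in their theorem may be taken to be
\[
\frac2{4+\delta} - O(\delta^2) \qquad \text{and} \qquad \frac4{4+\delta} - O(\delta^2),
\]
and the error terms cannot both be improved to $o(\delta^2)$.

One might still hope to bound the rank in Theorem \ref{main} in terms of $K$ alone, at least after passing to a small proportion of $A$. This too is impossible beyond $4$.

\begin{thm} \label{rank}
For $K>4$ and $r \in \bN$ there exists $\eps > 0$ with the following property. For every $M$, there is a finite, non-empty $A \subset \bZ$ with $|A \pm A| \le K|A|$ such that
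\[
|S \pm S| > (K+\eps)|A \cap S|
\]
whenever $S$ is a union of at most $M$ translates of a proper progression of rank at most $r$, and $|A \cap S| \ge |A|/M$.
\end{thm}

If we ask only for the best density, and do not charge for the rank, then rank two remains enough for some distance past the threshold.

\begin{thm} \label{five}
Let $2 \le K \le 5$ and $\eps>0$. If $A \subset \bZ$ is finite and non-empty, and $|A \pm A| \le K|A|$, then there is a proper progression $P$ of rank at most two with
\[
|P| \gg_{K,\eps} |A|, \qquad |A \cap P| \ge (2/K - \eps)|P|.
\]
\end{thm}

\noindent Random subsets of an interval show that $2/K$ is best possible.

\subsection{Techniques}

Eberhard, Green and Manners used the arithmetic regularity lemma \cite{GT} to model a dense set by a function on $\bZ/q\bZ \times [0,1] \times \bT^D$. They then applied a Kneser-type inequality in the toral fibres and the Brunn--Minkowski inequality in the base. We follow this plan, as do Jing and Mudgal, but work with a limit object in the spirit of Szegedy \cite{Sze}. This removes the error terms, at the price of giving no explicit values for $M$ or for the sizes of our progressions. Small open sets in the limit correspond to inhomogeneous Bohr sets. To turn these into proper progressions of the right rank, with every side long, we use reduced successive minima as in Chow and Technau \cite[\S 3]{CT}.

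Theorem \ref{main} then comes from discarding the points of the limit object which are not density points. This is a continuous counterpart of the use of the removal lemma in Shao's almost-all Balog--Szemer\'edi--Gowers theorem \cite{Sha}. Other results on approximating a set by a union of simple pieces, with control on the sumset, may be found in \cite{GM} and \cite{vHK}.

The upper bound in \eqref{quadratic} is more delicate. Let $f,g$ be $[0,1]$-valued functions of mean $a \le 1/2$ on a compact connected abelian group. Kneser's inequality says that $f*g$ is positive on a set of measure at least $2a$. We need to improve this, to within a second-order error, when the one-dimensional marginals of $f$ and $g$ stay below $1$. For $a$ away from $0$ and $1/2$ we begin, like Jing and Mudgal, from Tao's inverse theorem \cite{Tao}. The critical range is $a \approx 1/2$, where that theorem does not apply. There, the points at which $f*g$ vanishes supply so many almost-periods of $f$ that a positive proportion of its Fourier mass must lie on one line.

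For the lower bounds, we pull back subsets $E$ of a torus which are disjoint from one of their own translates, so that $E-E$ has a hole, yet are not too dense on any coset of a large subtorus. The sets used for Theorem \ref{rank} are versions of Ruzsa's niveau sets \cite{Ruz}.

\subsection{Open problems}

\subsubsection{The optimal density} Does Theorem \ref{five} hold for all $K$, with a progression of rank at most $\log_2 K$?

\subsubsection{Quantitative aspects} We have not tried to optimise the exponent $1.006$, and we do not determine the order of growth of $\kappa(K)$. It would also be good to know how quickly the rank in Theorem \ref{main} must grow as $\eps \to 0$.

\subsection{Organisation}

We collect some sumset inequalities in \S \ref{prelim}, and construct the limit object in \S \ref{limit}. Our refinements of Kneser's inequality occupy \S \ref{refine}. In \S \ref{examples} we prove Theorem \ref{rank} and the lower bounds in Theorem \ref{threshold}. The positive results are assembled in \S \ref{final}.

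\subsection{Notation}

The symbols $O$, $\ll$ and $\asymp$ have their usual meanings. We put $\bT = \bR/\bZ$, $e(x) = e^{2\pi i x}$ and $[n] = \{1,\ldots,n\}$, and $\|x\|$ is the distance from $x$ to $\bZ$. All topological groups are abelian, locally compact and second countable, and all functions on them are Borel. Haar measure is always denoted $\mu$, and has total mass $1$ on a compact group or a coset of one. Characters take values in $\bT$. We write $f^\pm(x) = f(\pm x)$.

We fix a non-principal ultrafilter on $\bN$, and say that a statement holds for \emph{most} $n$ if it holds on a member of the ultrafilter. Limits and asymptotic notation in the variable $n$ are understood along the ultrafilter. Implied constants may then depend on anything which is \emph{fixed}, meaning independent of $n$.

\section{Sumset inequalities in locally compact groups}
\label{prelim}

In this section $f$ and $g$ are bounded, non-negative and compactly supported. The open set $\{f*g>0\}$ plays the role of a sumset.

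\begin{lemma} [Density points] \label{density}
There are subsets $E \subseteq \{f>0\}$ and $F \subseteq \{g>0\}$, of full measure, such that $E+F \subseteq \{f*g>0\}$. If $g = f^\pm$ then we may take $F = \pm E$.
\end{lemma}

\begin{proof}
Let $U_j$ be compact symmetric neighbourhoods shrinking to $0$. After passing to a subsequence, the density of $\{f>0\}$ in $x+U_j$ tends to $1$ for almost all $x \in \{f>0\}$, and likewise for $g$. Let $E$ and $F$ consist of these points. If $x \in E$ and $y \in F$ then, for large $j$, each of the conditions $f(x+u)>0$ and $g(y-u)>0$ holds for more than half of the $u \in U_j$. Hence $f*g(x+y)>0$.
\end{proof}

Consequently, Kneser's inequality \cite{Kne} takes the following form: on a compact connected group, if $f$ and $g$ have positive integrals then
\begin{equation} \label{Kneser}
\mu\{f*g>0\} \ge \min(1, \mu\{f>0\} + \mu\{g>0\}).
\end{equation}
We also need its inverse theorem \cite[Theorem 1.5]{Tao}.

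\begin{thm} [Tao] \label{TaoThm}
For $\eps>0$ there exists $\delta>0$ such that the following holds. Let $E, F$ be measurable subsets of a compact connected abelian group, with
\[
\mu(E), \ \mu(F), \ 1-\mu(E)-\mu(F) \ge \eps, \qquad \mu\{1_E*1_F>0\} \le \mu(E)+\mu(F)+\delta.
\]
Then there are a non-zero character $\gamma$ and arcs $I,J \subset \bT$ such that $E \triangle \gamma^{-1}(I)$ and $F \triangle \gamma^{-1}(J)$ have measure at most $\eps$.
\end{thm}

Given a compact subgroup, write $f_x$ for the restriction of $f$ to a coset $x$. For each coset $z$ we have $(f*g)_z = \int f_x * g_{z-x} \, dx$. By Fubini's theorem, for almost all $x$ the integrand vanishes almost everywhere on the zero set of $(f*g)_z$. Thus
\begin{equation} \label{fibre}
\mu\{(f*g)_z > 0\} \ge \mu\{f_x*g_{z-x}>0\} \qquad \text{for almost all } x.
\end{equation}

The next lemma is a version of the Brunn--Minkowski step in \cite[\S 4]{EGM}.

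\begin{lemma} [From fibres to the whole group] \label{BM}
Let $\Omega = \bR^d \times \Omega'$, let $G$ be compact, and let $f$ be defined on $\Omega \times G$. Suppose that $w: \Omega \to \bR_{\ge 0}$ is bounded and compactly supported, and that
\[
\mu\{f_\omega * (f_{\omega'})^\pm > 0\} \ge \min(w(\omega), w(\omega'))
\]
for all $\omega, \omega'$ outside a null subset of $\Omega$. Then $\mu\{f*f^\pm>0\} \ge 2^d \int w$.
\end{lemma}

\begin{proof}
Let $t>0$ and $U = \{w>t\}$. If $1_U*1_{\pm U}(z)>0$ then, by \eqref{fibre}, the fibre of $\{f*f^\pm>0\}$ over $z$ has measure at least $t$. Integrating over $t$, it is enough to show that $\mu\{1_U*1_{\pm U}>0\} \ge 2^d \mu(U)$. By Lemma \ref{density} and inner regularity, this reduces to showing that $\mu(E \pm E) \ge 2^d \mu(E)$ for compact $E \subset \Omega$. Let $v(y)$ be the measure of the slice of $E$ over $y \in \bR^d$. The slice of $E \pm E$ over $y \pm y'$ has measure at least $\sqrt{v(y)v(y')}$, so the Pr\'ekopa--Leindler inequality \cite[Theorem 7.1]{Gar} gives the required bound.
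\end{proof}

\section{Limits of sets with small doubling}
\label{limit}

\subsection{Lifting to a box}

Let $k \ge d \ge 1$ be fixed. Let $N_1, \ldots, N_k$ be positive integers depending on $n$, with $N_i \to \infty$ for $i \le d$ and $N_i$ fixed for $i>d$. We write
\[
tB_n = \{x \in \bZ^k: |x_i| \le tN_i \quad (1 \le i \le k)\}, \qquad B_n = 1B_n, \qquad \cN = N_1 \cdots N_d.
\]
The following strong form of properness is standard; compare \cite{Bil}.

\begin{lemma} [Lifting] \label{lift}
Let $0 \in A_n \subset \bZ$, with $|A_n| \to \infty$ and $|A_n \pm A_n| \ll |A_n|$. Then there are boxes $B_n$ as above, with $\cN \asymp |A_n|$, and homomorphisms $\phi_n: \bZ^k \to \bZ$, such that for each fixed $t$ and most $n$ we have $A_n \subseteq \phi_n(B_n)$ and $\phi_n$ is injective on $tB_n$.
\end{lemma}

\begin{proof}
Freiman's theorem \cite[Chapter 5]{TV} provides everything except injectivity. Choose such data with $k$ minimal. If injectivity fails for some fixed $t$, then $\ker \phi_n$ contains a non-zero $v \in 2tB_n$, and we may take $v$ to be primitive. Project the convex hull of $B_n$ to $\bR^k/\bR v$. Each point of the lattice $\bZ^k/\bZ v$ in the image lifts to $(2t+1)B_n$, so there are $O(\cN)$ such points. By the discrete John theorem \cite[Lemma 3.36]{TV}, they lie in a symmetric proper progression of rank at most $k-1$ and size $O(\cN)$. As $\phi_n$ factors through $\bZ^k/\bZ v$, this contradicts the minimality of $k$.
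\end{proof}

\subsection{The limit function}

Call a sequence $\theta = (\theta_n)$ in $\bR^d$ \emph{major} if, for some fixed $\ell \in \bN$,
\[
N_i \| \ell \theta_{n,i} \| \ll 1 \qquad (1 \le i \le d).
\]
The major sequences form a vector space over $\bQ$. Let $V$ be a countable $\bQ$-vector space of sequences, no non-zero member of which is major. Its dual group $G$ is compact, and is connected because $V$ is torsion-free. With $\widehat \bZ$ denoting the profinite integers, put
\[
\Omega = \bR^d \times \bZ^{k-d} \times \widehat \bZ^d, \qquad \Gamma = \Omega \times G,
\]
using Lebesgue measure on $\bR^d$ and counting measure on $\bZ^{k-d}$. Writing $x' = (x_1,\ldots,x_d)$, define homomorphisms $\pi_n: \bZ^k \to \Gamma$ by
\[
\pi_n(x) = \bigl( (x_i/N_i)_{i \le d}, \ (x_i)_{i>d}, \ x', \ (\theta \mapsto \theta_n \cdot x' \bmod 1) \bigr).
\]

These maps equidistribute, in the sense that
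\begin{equation} \label{equi}
\lim \frac1\cN \sum_{x \in \bZ^k} F(\pi_n(x)) = \int_\Gamma F \qquad (F \in C_c(\Gamma)).
\end{equation}
Indeed, by Stone--Weierstrass we may take $F$ to be a smooth, compactly supported function on $\bR^d \times \bZ^{k-d}$ multiplied by $e(\chi)$, where $\chi$ is a character of $\widehat \bZ^d \times G$. If $\chi = 0$ we have a Riemann sum. Otherwise $\chi(\pi_n(x)) = \zeta_n \cdot x'$, where $\zeta_n = b + \theta_n$ for some $b \in \bQ^d$ and $\theta \in V$, with $b \notin \bZ^d$ or $\theta \ne 0$. In either case $N_i \|\zeta_{n,i}\| \to \infty$ for some $i$, and summation by parts shows that the limit is zero.

Now let $A_n \subseteq B_n$. The weak limit of the measures $\cN^{-1} \sum_{x \in A_n} \delta_{\pi_n(x)}$ is dominated by $\mu$, so there is a compactly supported $f: \Gamma \to [0,1]$ with
\begin{equation} \label{fdef}
\lim \frac1\cN \sum_{x \in A_n} F(\pi_n(x)) = \int_\Gamma Ff \qquad (F \in C_c(\Gamma)).
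\end{equation}
We call $f$ the \emph{limit function} of $(A_n)$. Note that $\int f = \lim |A_n|/\cN$.

\begin{lemma} [Doubling in the limit] \label{model}
Given $A_n \subseteq B_n$, we can choose $V$ so that
\[
\mu\{f*f^\pm>0\} \le \lim |A_n \pm A_n|/\cN.
\]
\end{lemma}

\begin{proof}
Regard $A_n$ as a subset of $Z_n = \prod_{i \le k} \bZ/5N_i\bZ$, and list the characters $\xi_{1,n}, \xi_{2,n}, \ldots$ of $Z_n$ in decreasing order of $|\widehat{1_{A_n}}|$. Lifting the first $d$ coordinates of $\xi_{j,n}$ to $\bR^d$ gives a sequence for each fixed $j$. Let $W$ be the $\bQ$-span of these sequences, and let $V$ be a complement in $W$ to its subspace of major sequences. A major sequence has the shape $b_n/\ell + (\beta_{n,i}/N_i)_i$, where $b_n \in \bZ^d$ is constant modulo $\ell$ for most $n$, and $\beta_n$ converges. Moreover, the last $k-d$ coordinates of $\xi_{j,n}$ are constant for most $n$. Hence, for each $j$, there is a character $\chi_j$ of $\Gamma$ with
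\[
e(\xi_{j,n}(x)) = e(\chi_j(\pi_n(x))) + o(1)
\]
uniformly for $x \in 3B_n$.

Let $R_n(x)$ be $\cN^{-1}$ times the number of solutions to $x = y \pm y'$ with $y,y' \in A_n$. This function is supported on $2B_n$, and the box $\frac{12}5 B_n$ injects into $Z_n$. The Fourier coefficients of $R_n$ on $Z_n$ are $O(|\widehat{1_{A_n}}|^2)$, and by Parseval's identity
\[
\sum_{j>J} |\widehat{1_{A_n}}(\xi_{j,n})|^4 \le 1/J.
\]
Truncate the Fourier series of $R_n$ after $J$ terms, and multiply by a continuous cutoff which is $1$ on $2B_n$ and vanishes off $\frac{12}5 B_n$. Taking limits of the coefficients, we obtain $F_J \in C_c(\Gamma)$ with
\[
\lim \frac1\cN \sum_x |R_n(x) - F_J(\pi_n(x))|^2 \ll \frac1J,
\]
uniformly in $J$.

Put $h = f*f^\pm \in C_c(\Gamma)$. By \eqref{fdef}, we have $\cN^{-1} \sum_x R_n(x) F(\pi_n(x)) \to \int Fh$ for all $F \in C_c(\Gamma)$. Taking $F = \overline{h - F_J}$, and using \eqref{equi} and Cauchy--Schwarz, gives $\int |h-F_J|^2 \ll 1/J$. As $J$ is arbitrary,
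\[
\lim \frac1\cN \sum_x |R_n(x) - h(\pi_n(x))|^2 = 0.
\]
For fixed $t>0$, therefore, all but $o(\cN)$ of the points $x$ with $h(\pi_n(x))>t$ lie in $A_n \pm A_n$. By \eqref{equi} there are at least $(\mu\{h>t\} - o(1))\cN$ such points, and we let $t \to 0$.
\end{proof}

\subsection{Bohr sets and progressions}

Given $\ell \in \bN$ and linearly independent $\theta^{(1)}, \ldots, \theta^{(r)} \in V$, where $r \ge 0$, there is a natural surjection with compact kernel
\[
\psi: \Gamma \to \Gamma' := \bR^d \times \bZ^{k-d} \times (\bZ/\ell\bZ)^d \times \bT^r.
\]
We call $\psi$ a \emph{chart} of dimension $d+r$. We give $\Gamma'$ the push-forward measure, and put $\psi_n = \psi \circ \pi_n$. Subsets of $[-\frac14,\frac14]^{d+r}$ are identified with their images in the identity component of $\Gamma'$. By \eqref{equi}, each $u \in \Gamma'$ is the limit of $\psi_n(x_n)$ for some $x_n \in \bZ^k$.

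The preimages under $\psi_n$ of small convex sets are inhomogeneous Bohr sets. As in \cite[\S 3]{CT}, we lift them to a lattice and choose a reduced basis.

\begin{lemma} [Progressions in a chart] \label{chart}
For each chart there is a solid parallelepiped $\Pi \subseteq [-\frac14,\frac14]^{d+r}$, centred at $0$, with the following property. For each fixed $\rho \in (0,1)$ there are proper progressions $P_n \subset \bZ^k$ of rank $d+r$ such that
\begin{equation} \label{sandwich}
\psi_n^{-1}(u+\rho' \Pi) \subseteq x_n + P_n \subseteq \psi_n^{-1}(u+\rho''\Pi)
\end{equation}
for most $n$, whenever $0<\rho'<\rho<\rho'' \le 1$ are fixed and $\psi_n(x_n) \to u$.
\end{lemma}

\begin{proof}
Consider the lattice
\[
\Lambda_n = \bigl\{ \bigl( (x_i/N_i)_{i \le d}, (\theta_n^{(j)} \cdot x - m_j)_{j \le r} \bigr): x \in \ell \bZ^d, \ m \in \bZ^r \bigr\} \subset \bR^{d+r}.
\]
By \eqref{equi}, any fixed ball meets $\Lambda_n$ for most $n$, so all of the successive minima of $\Lambda_n$ tend to $0$. Reduction theory \cite[Lecture X]{Sie} provides a basis $v_1, \ldots, v_{d+r}$ of $\Lambda_n$ whose lengths are comparable to the successive minima, so that $|v_i| \to 0$ and $\prod_i |v_i| \ll \det \Lambda_n$. The limits $e_i$ of the unit vectors $v_i/|v_i|$ are thus linearly independent. Take $\Pi = \{\sum t_i e_i: |t_i| \le c\}$, where $c>0$ is small enough for this to lie in $[-\frac14,\frac14]^{d+r}$.

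Let $P_n$ consist of the points $(x,0) \in \bZ^k$ corresponding to the lattice vectors $\sum l_i v_i$ with $|l_i| \le c\rho/|v_i|$. These vectors lie in $\Pi$ for most $n$, whereas two lattice vectors with the same $x$ differ by an element of $\{0\} \times \bZ^r$. Hence $P_n$ is proper. The parallelepipeds $\{\sum t_i v_i/|v_i|: |t_i| \le c\rho\}$ converge to $\rho\Pi$, and \eqref{sandwich} follows.
\end{proof}

Since the boundary of $\rho\Pi$ is null, we deduce from \eqref{equi} and \eqref{fdef} that
\begin{equation} \label{counts}
\frac{|P_n|}\cN \to \mu(\rho\Pi), \qquad \frac{|A_n \cap (x_n+P_n)|}\cN \to \int_{u+\rho\Pi} f_\psi,
\end{equation}
where $f_\psi$ is the average of $f$ over cosets of $\ker \psi$.

A \emph{line} is a one-dimensional subspace of $V$. Its dual group is a quotient of $G$, and both this quotient and the corresponding kernel are connected. The \emph{marginal} of a function on $G$, along the line, is its average over cosets of the kernel.

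\begin{cor} [Marginal bounds] \label{marginals}
Let $A_n \subset \bZ$ be as in Lemma \ref{lift}, and let $f$ be the limit function of the sets $B_n \cap \phi_n^{-1}(A_n)$. Let $\Delta_r$ be the supremum of $\lim |A_n \cap P_n|/|P_n|$ over all sequences of proper progressions $P_n \subset \bZ$ of rank $r$ with $|P_n| \asymp |A_n|$. Then, for almost all $\omega \in \Omega$, we have $\int_G f_\omega \le \Delta_d$, and every marginal of $f_\omega$ is at most $\Delta_{d+1}$ almost everywhere.
\end{cor}

\begin{proof}
The progressions $x_n+P_n$ in \eqref{counts} lie in $tB_n$ for some fixed $t$, so their images under $\phi_n$ are proper. By Lebesgue's differentiation theorem, we therefore have $f_\psi \le \Delta_{d+r}$ almost everywhere for any chart of dimension $d+r$. For the first assertion take $r=0$ and $\ell = j!$, and apply martingale convergence as $j \to \infty$. For the marginal along $\bQ\theta$, do the same with $r=1$ and $\theta^{(1)} = \theta/j!$. There are only countably many lines.
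\end{proof}

\section{Refinements of Kneser's inequality}
\label{refine}

Throughout this section, $G$ is the dual of a countable $\bQ$-vector space $V$, and $f,g: G \to [0,1]$ have the same integral $a>0$. We put
\[
s = \mu\{f*g>0\}, \qquad u = 1-2a.
\]
All implied constants are absolute.

\subsection{Level sets of marginals}

\begin{lemma} [One line] \label{levels}
Suppose that $s<1$. Fix a line, and let $p$ and $q$ be the essential suprema of the marginals $\bar f$ and $\bar g$ along it. Assume that $p \ge q$, and put $\sigma = p+q-1$.
\begin{enumerate}[(a)]
\item If $\sigma \le 0$ then $s \ge 2a + a(p-a)/q$. Moreover, for each non-zero $\gamma$ on the line,
\[
s \ge 2a + (q/p)|\hat f(\gamma)| + |\hat g(\gamma)|.
\]
\item If $\sigma>0$ and $a \le 1/36$ then $s \ge \min(3a, a/p+a/q)$.
\item If $q \ge 3/4$ then $s-2a \ge (2q-1)\bigl(\min(1,a/p+a/q)-2a\bigr)$.
\item If $\sigma>0$, $a \ge 1/4$ and $q<1-4u$ then $1-s \le 4u^2/\sigma$.
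\end{enumerate}
\end{lemma}

\begin{proof}
Work on the quotient dual to the line. Define
\[
\varphi(z) = \mu\{(f*g)_z>0\}, \quad \Phi(\tau) = \mu\{\varphi \ge \tau\}, \quad \alpha(t) = \mu\{\bar f>t\}, \quad \beta(t) = \mu\{\bar g>t\},
\]
so that $s = \int_0^1 \Phi$ and $a = \int_0^p \alpha = \int_0^q \beta$. In particular $\beta(0) \ge a/q$. By \eqref{fibre}, and \eqref{Kneser} in the kernel, for each $z$ we have
\begin{equation} \label{pointwise}
\varphi(z) \ge \min(1, \bar f(x)+\bar g(z-x))
\end{equation}
for almost all $x$ at which both summands are positive. Applying \eqref{Kneser} in the quotient to the sets $\{\bar f>t\}$ and $\{\bar g>t'\}$ now gives
\begin{equation} \label{basic}
\Phi(\tau) \ge \min(1,\alpha(t)+\beta(t')) \qquad (0<\tau \le \min(1,t+t'))
\end{equation}
for $0 \le t<p$ and $0 \le t'<q$. As $\Phi$ is left-continuous, we may also allow $t=p$ or $t'=q$.

(a) Take $(t,t') = (\tau,0)$ for $\tau \le p$, and $(t,t') = (p,\tau-p)$ for $p<\tau \le p+q$. Since $\min(1,x+y) \ge x+y(1-x)$ on $[0,1]^2$, we obtain
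\[
s \ge a + \beta(0)(p-a) + a,
\]
which gives the first bound. For the second, take $(t,t') = (\xi p, \xi q)$ with $0<\xi<1$. Writing $x^* = \min(x,1-x)$, we have
\[
(p+q)\min(1,x+y) \ge px+qy+q(x^*+y^*) \qquad (0 \le x,y \le 1),
\]
as one sees by treating $x+y \ge 1$ and $x+y<1$ separately. Therefore
\[
s \ge 2a + q\int_0^1 (\alpha(\xi p)^* + \beta(\xi q)^*) \, d\xi = 2a + \frac qp \int_0^p \alpha^* + \int_0^q \beta^*.
\]
A set of measure $x$ has non-trivial Fourier coefficients of modulus at most $x^*$. The last two integrals are thus at least $|\hat f(\gamma)|$ and $|\hat g(\gamma)|$ respectively.

(b) Suppose that $s<3a$. As $s \ge p\Phi(p) \ge p\beta(0) \ge pa/q$, we have $q>p/3>1/6$. By \eqref{basic},
\begin{equation} \label{supports}
\alpha(0), \beta(0) \le \Phi(q),
\end{equation}
and here $\Phi(q) \le s/q < 18a \le 1/2$. Hence $\Phi(\xi) \ge \alpha(\xi p)+\beta(\xi q)$ for $0<\xi<1$, and integrating gives $s \ge a/p+a/q$.

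Before treating (c) and (d), note that \eqref{supports} holds in general, and that $\sigma>0$ in both cases. Since $\Phi(1) \le s<1$, we have $\Phi(1) \ge \alpha(t)+\beta(1-t)$ for $1-q \le t \le p$. Integrating over this range and using \eqref{supports} yields
\begin{equation} \label{top}
\sigma \Phi(1) \ge 2a - (1-q)\alpha(0) - (1-p)\beta(0) \ge 2a-(1-\sigma)\Phi(q).
\end{equation}

(c) Here $\sigma \ge 1/2$, so \eqref{top} gives $\Phi(q)-\Phi(1) \le 2(\Phi(q)-2a)$. Thus
\[
s - 2a \ge q\Phi(q)+(1-q)\Phi(1) - 2a \ge (2q-1)(\Phi(q)-2a).
\]
If $\Phi(q)<1$ then, for $0<\xi<1$,
\[
\Phi(q) \ge \alpha(\xi q)+\beta((1-\xi)q) \ge \alpha(\xi p)+\beta((1-\xi)q).
\]
Integrating over $\xi$ gives $\Phi(q) \ge a/p+a/q$, and (c) follows.

(d) By \eqref{top}, the set $\{\varphi<1\}$ has measure $1 - \Phi(1) \le u/\sigma$. It remains to show that $\varphi \ge 1-4u$ on this set. If $\varphi(z)<1$ then, by \eqref{pointwise}, the function $1-\bar f(x)-\bar g(z-x)$ is non-negative almost everywhere, and its integral is $u$. The set of $x$ with $\bar g(z-x)>0$ has measure at least $a \ge 1/4$, so the function is at most $4u$ on a subset of it of positive measure. On that subset $\bar f(x) \ge 1-4u-q>0$, and \eqref{pointwise} gives $\varphi(z) \ge 1-4u$.
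\end{proof}

When applying this lemma, we interchange $f$ and $g$ if necessary to ensure that $p \ge q$.

\subsection{The critical range}

\begin{lemma} [Second-order Kneser inequality] \label{sharp}
Let $\delta>0$ be sufficiently small, and put $\lambda = \frac12-\delta$. Suppose that $a \le \lambda$, and that all marginals of $f$ and $g$ are at most $2\lambda$. Then
\[
s \ge (1-O(\delta^2)) a/\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that $s<a/\lambda \le 1$. Then $u \ge 2\delta$, and $\eta := 1-s$ satisfies
\begin{equation} \label{eta}
\eta > \frac{u-2\delta}{1-2\delta} \ge u-2\delta.
\end{equation}

Suppose that some line has $q \ge 3/4$, and put $\eps = 1-q \in [2\delta,1/4]$. If $a/p+a/q \le 1$ then Lemma \ref{levels}(c) gives
\[
s/a-2 \ge (1-2\eps)(2\delta+\eps) \ge 4\delta-16\delta^2,
\]
the middle expression being concave in $\eps$. As $1/\lambda = 2+4\delta+O(\delta^2)$, we are then done. If instead $a/p+a/q>1$, the same lemma gives $s - 2a \ge (2q-1)u$. We may therefore assume that
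\begin{equation} \label{nearfull}
\eta \le 2(1-q)u \qquad \text{for every line with } q \ge 3/4.
\end{equation}
Put $u_0 = 10^{-6}$. We show that the first two of the following cases cannot occur.

\medskip
\emph{Case 1: $a \le 1/36$.} Since $s<3a$, Cauchy--Schwarz and Parseval give
\[
a^3/3 \le \int (f*g)^2 \le a^4 + a \max_{\gamma \ne 0} |\hat f(\gamma)|^2.
\]
Hence $|\hat f(\gamma)| = |\hat f(-\gamma)| \ge a/2$ for some $\gamma \ne 0$. Along the line through $\gamma$, the marginal of $f$ has mean square at least $3a^2/2$, so $p \ge 3a/2$. If $\sigma \le 0$ then Lemma \ref{levels}(a) gives $s \ge 7a/3$. If $\sigma>0$ then Lemma \ref{levels}(b) gives $s \ge a/\lambda$, because $p,q \le 2\lambda$. Both contradict our assumption.

\medskip
\emph{Case 2: $a>1/36$ and $u>u_0$.} The sets $E = \{f>0\}$ and $F = \{g>0\}$ have measure at least $a$, and by \eqref{Kneser}
\[
\mu(E)+\mu(F) \le s < a/\lambda \le 2a+2\delta.
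\]
As $\delta$ is small, Theorem \ref{TaoThm} applies with $u_0/2$ in place of $\eps$. The means of $f$ on $\gamma^{-1}(I)$ and of $g$ on $\gamma^{-1}(J)$ are at least
\[
\frac{a-u_0/2}{a+2\delta+u_0/2} \ge \frac34.
\]
The line through $\gamma$ thus has $q \ge 3/4$. Now \eqref{eta} and \eqref{nearfull} give $u-2\delta<u/2$, which is impossible for small $\delta$.

\medskip
\emph{Case 3: $u \le u_0$.} We claim that
\begin{equation} \label{claim}
\eta \le 10^5 u^2.
\end{equation}
Granted this, \eqref{eta} gives $u-2\delta<u/10$. Then $u \ll \delta$ and $s \ge 1-O(\delta^2)$, which suffices.

Suppose that \eqref{claim} fails. The set $Z = \{f*g=0\}$ has measure $\eta$. For $z \in Z$, the product $f(z-x)g(x)$ vanishes for almost all $x$, so $1-f(z-x)-g(x)$ is non-negative with integral $u$. Fix $z_0 \in Z$. By the triangle inequality,
\begin{equation} \label{periods}
\int |f(x+jy)-f(x)|^2 \, dx \le \int |f(x+jy)-f(x)| \, dx \le 2ju \qquad (y \in Z-z_0, \ j \in \bN).
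\end{equation}

Let $\nu$ be the measure on $V \setminus \{0\}$ giving mass $|\hat f(\gamma)|^2$ to $\gamma$. As $Z$ is non-empty, we have $\mu\{f>0\} \le 1-a$, whence $a^2/(1-a) \le \int f^2 \le a$. The total mass of $\nu$ therefore lies between $1/5$ and $1/4$. Put $J = \lfloor 1/(20u) \rfloor$. If $\|\gamma(y)\| \ge 1/J$ then the mean of $|1-e(j\gamma(y))|^2$ over $j \in [J]$ is at least $1$. By \eqref{periods} and Parseval, such $\gamma$ have total mass at most $1/10$. Thus
\begin{equation} \label{bohr}
\nu\{\gamma: \|\gamma(y)\|<1/J\} \ge 1/10 \qquad (y \in Z-z_0).
\end{equation}

Suppose that every line has $\nu$-mass at most $1/200$. For each $y \in Z-z_0$, it follows from \eqref{bohr} that the linearly independent pairs $(\gamma,\gamma')$ with $\|\gamma(y)\|, \|\gamma'(y)\| < 1/J$ have $(\nu \times \nu)$-mass at least $1/200$. An independent pair maps $G$ onto $\bT^2$, so it satisfies these two inequalities on a set of $y$ of measure $4/J^2$. Integrating over $y$, we obtain
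\[
\frac{\eta}{200} \le \frac1{16} \cdot \frac4{J^2}.
\]
As $J \ge 1/(40u)$, this gives $\eta \le 8 \cdot 10^4 u^2$, contrary to supposition.

Hence some line has $\nu$-mass exceeding $1/200$. The marginal of $f$ along it has mean square exceeding $a^2+1/200$, so $p>a+1/100$. Since $q \ge a$, we have $\sigma > 1/100 - u \ge 1/200$. If $q<1-4u$ then Lemma \ref{levels}(d) gives $\eta \le 800u^2$, and otherwise \eqref{nearfull} gives $\eta \le 8u^2$. This contradiction proves \eqref{claim}.
\end{proof}

\subsection{Smaller marginals}

Under a stronger hypothesis there is no error term. The idea of playing a large Fourier coefficient against a two-dimensional sumset bound goes back to Freiman \cite{Fre}.

\begin{lemma} [Exact inequality] \label{exact}
Let $0.39 \le \lambda \le 1/2$. If $a$ and all marginals of $f$ and $g$ are at most $\lambda$, then $s \ge a/\lambda$.
\end{lemma}

\begin{proof}
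Suppose that $s<a/\lambda$. Then $s<1$, so $V \ne 0$. Choose $\gamma \ne 0$ maximising $|\hat f(\gamma)\hat g(\gamma)|$, and write the maximum as $\rho^2a^2$, where $0 \le \rho \le 1$. By Cauchy--Schwarz and Parseval,
\[
a^4/s \le \int (f*g)^2 \le a^4+\rho^2a^2(a-a^2),
\]
so $\lambda<a+(1-a)\rho^2$. Consider the line through $\gamma$. The functions $\lambda-\bar f$ and $\lambda-\bar g$ are non-negative with mean $\lambda-a$, whence $\rho a \le \lambda-a < (1-a)\rho^2$. Thus $a<\rho/(1+\rho)$, and
\[
\lambda < a(1-\rho^2)+\rho^2 \le \rho.
\]
As $p+q \le 1$, Lemma \ref{levels}(a) applies. Its first bound gives $s \ge a+ap/q$, and $s<2.57a$, so $p/q<1.57$. Its second bound now gives
\[
s \ge 2a+2\rho a\sqrt{q/p} > 2.6a,
\]
a contradiction.
\end{proof}

\section{Sets which progressions fail to explain}
\label{examples}

\subsection{From tori to the integers}

Let $E = -E$ be a closed subset of $\bT^D$, of positive measure and with null boundary. Let $\beta_j(E)$ be the supremum of the densities of $E$ on cosets of subtori of codimension at most $j$, and put
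\[
\Theta(E) = \max_{j \ge 0} 2^{-j}\beta_j(E) \ge \beta_0(E) = \mu(E).
\]

\begin{lemma} [Transference] \label{transfer}
Let $0<\sigma \le 1$. There are sets $A_n \subseteq [n]$ with
\[
|A_n| = (\sigma\mu(E)+o(1))n, \qquad |A_n \pm A_n| \le (2\mu(E+E)+o(1))n,
\]
such that
\[
|A_n \cap P_n| \le \sigma\beta_{r-1}(E)|P_n|+o(n)
\]
for any proper progressions $P_n$ of fixed rank $r \ge 1$ with $|P_n| \asymp n$.
\end{lemma}

\begin{proof}
Fix $\theta \in \bR^D$ with $1,\theta_1,\ldots,\theta_D$ linearly independent over $\bQ$. Form $A_n$ by keeping each $x \in [n]$ for which $x\theta \in E$ with probability $\sigma$, independently. Only $\exp(O(\log^2 n))$ progressions $Q$ have rank at most $\log n$ and all parameters in \eqref{gap} at most $n^2$ in modulus. By Hoeffding's inequality, for large $n$ we can arrange that $|A_n \cap Q|$ is within $n^{2/3}$ of its expectation for all of them. The first two assertions now follow from Weyl's equidistribution theorem.

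Write $P_n$ as in \eqref{gap}. Splitting it into boundedly many progressions, possibly of lower rank, we may assume that every $L_i \to \infty$. We may also assume that $|P_n \cap [n]| \gg n$. An arithmetic progression of difference $a_i$ meets $[n]$ in at most $1+n/|a_i|$ points, so
\begin{equation} \label{short}
a_i L_i \ll n \qquad (1 \le i \le r),
\end{equation}
and $a_0 \ll n$. Thus $P_n$ is one of the progressions $Q$. Let $\nu$ be the weak limit of the distribution of $x\theta$, for $x$ uniform in $P_n$. As $E$ is closed, it suffices to prove that $\nu(E) \le \beta_{r-1}(E)$.

Summing geometric series, we see that $\hat \nu$ vanishes outside the group
\[
\cH = \{h \in \bZ^D: L_i\|a_i h \cdot \theta\| \ll_h 1 \quad (1 \le i \le r)\}.
\]
Suppose that $\cH$ contains linearly independent vectors $h_1,\ldots,h_r$, and let $\eta>0$ be small and fixed. There are $\gg \eta^r n$ distinct integers $x = \sum l_i a_i$ with $0 \le l_i<\eta L_i$, and they satisfy
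\[
x \ll \eta n, \qquad \|x h_j \cdot \theta\| \ll \eta \quad (1 \le j \le r),
\]
with constants independent of $\eta$. By Weyl's theorem, these inequalities have only $O(\eta^{r+1}n)$ solutions, which is absurd for small $\eta$. Hence $\cH$ has rank at most $r-1$. The measure $\nu$ is therefore invariant under a subtorus of codimension at most $r-1$, and the bound follows.
\end{proof}

\begin{cor} [Cost bound] \label{cost}
If $K>2\mu(E+E)/\mu(E)$ then
\[
\kappa(K) \ge \frac{K\mu(E)}{\mu(E+E)\Theta(E)}.
\]
\end{cor}

\begin{proof}
Take $\sigma \le 1$ with $\sigma>2\mu(E+E)/(K\mu(E))$, so that $|A_n \pm A_n| \le K|A_n|$ for most $n$. If $L>\kappa(K)$ then there are proper progressions $P_n$ of cost at most $L$ with $|A_n \cap P_n| \gg n$. They satisfy $|P_n| \asymp n$, and their rank $r$ lies between $1$ and $\log_2 L$, so it is constant for most $n$. By Lemma \ref{transfer},
\[
L \ge \frac{2^r}{\sigma\beta_{r-1}(E)} \ge \frac2{\sigma\Theta(E)}.
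\]
Now let $\sigma$ decrease to its lower limit.
\end{proof}

\subsection{The lower bounds in Theorem \ref{threshold}}

Taking $E = \bT$ gives $\kappa(K) \ge K$ for $K>2$. Long intervals show that $\kappa(2) \ge 2$.

For $t = (x,y) \in \bT^2$ put $N(t) = \|x\|+\|y\|$. With $z = (\frac12,\frac12)$, we have $N(t+z) = 1-N(t)$. For $0<\tau \le 1/40$, define
\[
I = [\tfrac1{16}+\tau, \tfrac12-\tau] \cup [\tfrac{15}{16}+\tau,1], \qquad E = N^{-1}(I).
\]

\begin{lemma} [A planar example] \label{planar}
We have
\[
\Theta(E) = \mu(E) = \tfrac12-\tfrac52\tau+2\tau^2, \qquad \mu(E+E) \le 1-8\tau^2.
\]
\end{lemma}

\begin{proof}
The formula for $\mu(E)$ follows from $\mu\{N \le v\} = \mu\{N \ge 1-v\} = 2v^2$, which holds for $v \le 1/2$. The sets $I$ and $1-I$ are at distance $2\tau$ from one another. Hence $E+E = E-E$ avoids $z+\{N<2\tau\}$, a set of measure $8\tau^2$.

As $\mu(E) \ge 7/16$, it remains to show that $E$ has density at most $7/8$ on each coset of a circle subgroup. Let the circle have primitive direction $(b,c) \in \bZ^2$. If $bc=0$ then, on the coset, $N$ is uniformly distributed in an interval $[v,v+\frac12] \subset [0,1]$. This meets $[0,\frac1{16}] \cup [\frac12,\frac{15}{16}]$ in length at least $\frac1{16}$, which gives the bound. If $bc$ is odd then the circle contains $z$, so the density is at most $1/2$. Otherwise, we may assume that $b$ is odd and that $c$ is even and non-zero. Both coordinates are then uniformly distributed on the coset, which is invariant under translation by $(\frac12,0)$. Consequently $\|x\|,\|y\| \ge 1/4$ on a quarter of it, and $N \ge 1/2$ there. On the other hand, $N \ge 15/16$ forces $\|x\| \ge 7/16$, which occurs on an eighth of the coset. The density of $E$ is thus at most $3/4+1/8$.
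\end{proof}

Given $K>4$, take $\tau = \min(\frac{K-4}{5K},\frac1{40})$. Then $\mu(E)>2/K$, and Corollary \ref{cost} gives
\[
\kappa(K) \ge \frac K{1-8\tau^2}.
\]
This proves that $\kappa(K)>K$, as well as the lower bound in \eqref{quadratic}.

For large $K$ we take powers. Let $H$ be a subtorus of $\bT^D \times \bT^{D'}$. Let $H_2$ be its projection to the second factor, and $H_1$ the identity component of the kernel of this projection on $H$. The codimensions $j_1$ and $j_2$ of $H_1$ and $H_2$, in their respective factors, add up to that of $H$. Haar measure on a coset of $H$ is $H_1$-invariant and projects to Haar measure on a coset of $H_2$, so it gives a product set $E_1 \times E_2$ mass at most $\beta_{j_1}(E_1)\beta_{j_2}(E_2)$. Thus $\Theta$ is submultiplicative, and $\Theta(E^m) = \mu(E^m)$ for the Cartesian powers of our set.

With $\tau = 1/40$ we have $\mu(E+E) \le 0.995$ and $\mu(E+E)/\mu(E)<2.27$. By Corollary \ref{cost}, if $K \ge 2 \cdot 2.27^m$ then $\kappa(K) \ge 0.995^{-m}K$. Since $2.27^{0.006}<1/0.995$, we conclude that $\kappa(K) \gg K^{1.006}$.

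\subsection{Proof of Theorem \ref{rank}}

This time let
\[
E = \Bigl\{t \in \bT^D: \sum_{i \le D} \cos(2\pi t_i) \ge \tau \Bigr\},
\]
where $\tau>0$. On a coset of a subtorus of codimension $j<r$, some $D-j$ of the coordinates are independent and uniform, and the others contribute at most $j$ to the sum. By the central limit theorem, we can fix $D$ so that $\beta_{r-1}(E) \le 3/5$ for all $\tau$. Next fix $\tau$ so small that $\alpha := \mu(E)$ exceeds $\max(2/K,3/10)$. The closed set $E+E = E-E$ omits $(\frac12,\ldots,\frac12)$, so its measure is less than $1$. We can therefore choose $\sigma \le 1$ and $\eps>0$ with
\[
\frac{2\mu(E+E)}{\sigma\alpha} < K < K+2\eps = \frac2{\sigma\alpha}.
\]
The sets $A_n$ of Lemma \ref{transfer} have doubling at most $K$ for most $n$.

If the theorem fails for this $\eps$, then there are sets $S_n = X_n+P_n$, with $|X_n| \ll 1$ and $P_n$ a proper progression of rank at most $r$, such that
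\begin{equation} \label{contra}
|A_n \cap S_n| \gg n, \qquad |S_n \pm S_n| \le (K+\eps)|A_n \cap S_n|.
\end{equation}
In particular $|P_n| \asymp n$. Absorbing the bounded sides of $P_n$ into $X_n$, we may assume that every $L_i \to \infty$. Some translate of $P_n$ has $\gg n$ points in $[n]$, so \eqref{short} holds.

Let $Q_n$ be the set of $x \in [n]$ in a fixed residue class modulo $\ell$ with $x/n$ in a fixed interval. For small fixed $\eta>0$, consider the proper progression
\[
P_n' = \Bigl\{\ell \sum_i l_i a_i: 0 \le l_i<\eta L_i \Bigr\}.
\]
Translation by an element of $P'_n$ changes $S_n \cap Q_n$ by $O(\eta n)$ elements, with a constant independent of $\eta$. By Lemma \ref{transfer}, the largest density of $A_n$ on a translate of $P'_n$ is at most $3\sigma/5+o(1)$. Averaging over $P'_n$, and then letting $\eta \to 0$, we obtain
\[
|A_n \cap S_n \cap Q_n| \le 2\sigma\alpha|S_n \cap Q_n|+o(n).
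\]
The same lemma gives $|A_n \cap Q_n| \le \sigma\alpha|Q_n|+o(n)$.

Apply Lemma \ref{model} to $S_n \cap [n]$, with $k=d=1$ and $N_1=n$. Let $f$ be the limit function, and let $g$ be the limit function of $A_n \cap S_n$ on the same group. Intervals and residue classes generate the Borel sets of $\Omega$, so the last two inequalities imply that
\[
w(\omega) := \frac1{\sigma\alpha}\int_G g_\omega \le \min\Bigl(1, \ 2\int_G f_\omega\Bigr)
\]
for almost all $\omega$. By \eqref{Kneser}, the function $w$ satisfies the hypothesis of Lemma \ref{BM}. Therefore
\[
\lim \frac{|S_n \pm S_n|}n \ge 2\int w = (K+2\eps)\lim \frac{|A_n \cap S_n|}n,
\]
contradicting \eqref{contra}. \qed

\section{Finding the structured subset}
\label{final}

Each of the remaining proofs is by contradiction, and starts from a sequence of sets $A_n \subset \bZ$ with $|A_n| \to \infty$ and $|A_n \pm A_n| \le K|A_n|$. We translate so that $0 \in A_n$, lift using Lemma \ref{lift}, and choose $V$ using Lemma \ref{model}. Let $f$ be the limit function, and put $a(\omega) = \int_G f_\omega$. Lifting preserves $|A_n \pm A_n|$, so
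\[
\mu\{f*f^\pm>0\} \le \lim \frac{|A_n \pm A_n|}\cN \le K\int a, \qquad 0<\int a<\infty.
\]

Call $c>0$ \emph{admissible} if $w = ca$ satisfies the hypothesis of Lemma \ref{BM}. That lemma gives
\begin{equation} \label{admissible}
K \ge 2^d c \qquad \text{for all admissible } c.
\end{equation}
By \eqref{Kneser}, the value $c=1$ is always admissible. So is $c = 1/\lambda$, if $\lambda \ge 1/2$ and $a \le \lambda$ almost everywhere. Further values come from Lemmas \ref{sharp} and \ref{exact}, applied to $f_\omega$ and $(f_{\omega'})^\pm$ after scaling one of them down so that their integrals agree.

\subsection{The upper bounds in Theorem \ref{threshold}}

Let $2 \le L<\kappa(K)$. For each $n$ there is a set $A_n$, of doubling at most $K$, which admits no proper progression $P$ of cost at most $L$ with $|A_n \cap P| \ge |A_n|/n$. Singletons have cost $1$, so $|A_n|>n$. In the notation of Corollary \ref{marginals}, we have
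\[
\Delta_1 \le \lambda, \qquad \Delta_2 \le 2\lambda, \qquad \text{where } \lambda = 2/L.
\]

Suppose first that $L \le 4$. If $d=1$ then $1/\lambda$ is admissible, so $K \ge L$ by \eqref{admissible}. If $d \ge 2$ then $K \ge 4 \ge L$. It follows that $\kappa(K) \le K$ whenever $2 \le K<4$.

Now suppose that $4<L \le L_0$, where $L_0>4$ is an absolute constant close to $4$. If $d \ge 3$ then $K \ge 8$. If $d=2$ then $a \le 2\lambda$, so $1/(2\lambda)$ is admissible and $K \ge L$. If $d=1$ then, by Corollary \ref{marginals} and Lemma \ref{sharp}, some $c \ge (1-O((L-4)^2))/\lambda$ is admissible. In all cases
\[
L-K \le C(L-4)^2,
\]
for an absolute constant $C$. We may assume that $C(L_0-4) \le 1/2$. Then $L-4 \le 2(K-4)$, and so
\[
L \le K+4C(K-4)^2.
\]
These two bounds hold whenever $4<L<\min(\kappa(K),L_0)$. If $0 \le K-4<(L_0-4)/2$, then the first forces $\kappa(K)<L_0$, and the second gives $\kappa(K) \le K+4C(K-4)^2$. Together with \S \ref{examples}, this establishes Theorem \ref{threshold}. \qed

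\subsection{Proof of Theorem \ref{five}}

If the theorem fails, then there is a sequence as above with
\[
\Delta_1, \Delta_2 \le \lambda := \max(2/K-\eps, \ 0.39) < 2/K.
\]
If $d=1$ then $1/\lambda$ is admissible; when $\lambda<1/2$ this follows from Corollary \ref{marginals} and Lemma \ref{exact}. Hence $K \ge 2/\lambda$. If $d=2$ then $\min(2,1/\lambda)$ is admissible, so $K \ge \min(8,4/\lambda)$. If $d \ge 3$ then $K \ge 8$. Each of these is impossible. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $K$ and $\eps$, and let $A_n$ be a counterexample with $M=n$. Then $|A_n|^2>n$, for otherwise we could take $P = \{0\}$, $X = A_n$ and $Y = A_n \pm A_n$. We identify $A_n$ with its lift, and put $m = \int f = \lim |A_n|/\cN$.

By Lemma \ref{density} and inner regularity, there is a compact set $E \subset \Gamma$ with
\[
\int_E f > (1-\eps)m, \qquad \mu(E \pm E) \le \mu\{f*f^\pm>0\} \le \lim \frac{|A_n \pm A_n|}\cN.
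\]
Enumerate a basis of $V$. Consider the chart given by $\ell = j!$ and by the first $\min(j, \dim V)$ basis vectors, each divided by $j!$. As $j$ increases, the kernels of these charts are decreasing compact groups with trivial intersection. We can thus fix a chart $\psi$, of dimension $d+r$ say, for which the compact set $W = \psi(E) \pm \psi(E)$ satisfies
\[
\mu(W) < \mu(E \pm E)+\eps m.
\]
Let $\Pi$ be as in Lemma \ref{chart}, and fix $\eta>0$ so small that
\begin{equation} \label{room}
(1-\eta)^{-(d+r)}(\mu(W)+\eta) < \mu(E \pm E)+\eps m.
\end{equation}

If $\rho \in (0,1/4)$ is small enough, then there is a finite set $Y \subset \Gamma'$ with
\begin{equation} \label{cover}
W+4\rho\Pi \subseteq Y+(1-\eta)\rho\Pi, \qquad |Y| \, \mu((1-\eta)\rho\Pi) \le \mu(W)+\eta.
\end{equation}
To see this, consider in turn the finitely many components of $\Gamma'$ which meet $W$. Lift the part of $W+4\rho\Pi$ in a component to $\bR^d \times [0,1]^r$. Then tile $\bR^{d+r}$ by translates of $(1-\eta)\rho\Pi$, and keep the tiles meeting the lift. As $\rho \to 0$, these tiles lie in arbitrarily small neighbourhoods of the corresponding compact lift of $W$, and \eqref{cover} follows.

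Fix such a $\rho$, and choose a finite set $X \subseteq \psi(E)$ such that $\psi(E)$ lies in the interior of $X+\frac\rho2\Pi$. Let $P_n$ be given by Lemma \ref{chart}. For each $u$ in $X$ or $Y$, choose $x_n \in \bZ^k$ with $\psi_n(x_n) \to u$, and let $X_n$ and $Y_n$ be the resulting sets. Put $S_n = X_n+P_n$. By \eqref{sandwich}, for most $n$ we have
\[
\psi_n^{-1}(X+\tfrac\rho2\Pi) \subseteq S_n \subseteq \psi_n^{-1}(X+2\rho\Pi).
\]
The first inclusion and \eqref{fdef} give
\[
\lim \frac{|A_n \cap S_n|}\cN \ge \int_E f > (1-\eps)m.
\]
The second inclusion, together with \eqref{cover} and \eqref{sandwich}, gives
\[
S_n \pm S_n \subseteq \psi_n^{-1}(W+4\rho\Pi) \subseteq Y_n+P_n.
\]
Finally, by \eqref{counts}, \eqref{room} and \eqref{cover},
\[
\lim \frac{|Y_n| \cdot |P_n|}\cN \le |Y| \, \mu(\rho\Pi) < \lim \frac{|A_n \pm A_n|+\eps|A_n|}\cN.
\]

All of these sets lie in $tB_n$ for some fixed $t$, where $\phi_n$ is injective. For most $n$, their images in $\bZ$ therefore satisfy the conclusion of the theorem with $M = \max(d+r,|X|,|Y|)$. This number is fixed, contradicting the choice of $A_n$, and Theorem \ref{main} is proved. \qed

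\begin{thebibliography}{99}

\bibitem{Bil} Y. Bilu, \emph{Structure of sets with small sumset}, Ast\'erisque \textbf{258} (1999), 77--108.

\bibitem{CT} S. Chow and N. Technau, \emph{Higher-rank Bohr sets and multiplicative diophantine approximation}, Compos. Math. \textbf{155} (2019), 2214--2233.

\bibitem{EGM} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

\bibitem{Fre} G. A. Freiman, \emph{Foundations of a structural theory of set addition}, Amer. Math. Soc., 1973.

\bibitem{Gar} R. J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{Gre} B. Green, \emph{100 open problems}, manuscript.

\bibitem{GM} B. Green and R. Morris, \emph{Counting sets with small sumset and applications}, Combinatorica \textbf{36} (2016), 129--159.

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

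\bibitem{vHK} P. van Hintum and P. Keevash, \emph{Locality in sumsets}, arXiv:2304.01189.

\bibitem{JM} Y. Jing and A. Mudgal, \emph{A structure theorem for sets with doubling $4+\delta$}, arXiv:2604.25893.

\bibitem{Kne} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{Ruz} I. Z. Ruzsa, \emph{Arithmetic progressions in sumsets}, Acta Arith. \textbf{60} (1991), 191--202.

\bibitem{Sha} X. Shao, \emph{On an almost all version of the Balog--Szemer\'edi--Gowers theorem}, Discrete Anal. (2019).

\bibitem{Sie} C. L. Siegel, \emph{Lectures on the geometry of numbers}, Springer, 1989.

\bibitem{Sze} B. Szegedy, \emph{Limits of functions on groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8135--8153.

\bibitem{Tao} T. Tao, \emph{An inverse theorem for an inequality of Kneser}, Proc. Steklov Inst. Math. \textbf{303} (2018), 193--219; arXiv:1711.04337.

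\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
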